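\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\dbar}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\centerline{\bf \large NON-PROJECTIVE LIMITS OF PROJECTIVE MANIFOLDS}
\smallskip
\centerline{\bf \large WITH BOUNDED RICCI CURVATURE}

\bigskip
\bigskip

{\noindent \small A{\scriptsize BSTRACT}. By the work of Donaldson-Sun and Liu-Sz\'ekelyhidi, a compact noncollapsed limit of polarized K\"ahler manifolds with Ricci curvature bounded below is homeomorphic to a projective variety. We show that this fails for projective manifolds whose K\"ahler classes are only rational. In every dimension $n\geq 7$ we construct a noncollapsed sequence of such manifolds, with bounded Ricci curvature and diameter, whose limit does not have the rational cohomology ring of any projective variety. This answers a question of Karmakar.}

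{\footnotesize \tableofcontents}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $(X_i,\omega_i)$ be a sequence of compact K\"ahler manifolds of complex dimension $n$ satisfying
\begin{equation}\label{bounds}
Ric(\omega_i)\geq -\omega_i,\qquad diam(X_i,\omega_i)\leq D,\qquad Vol(X_i,\omega_i)\geq v>0 .
\end{equation}
A subsequence converges in the Gromov-Hausdorff topology to a compact metric space $(X_\infty,d_\infty)$. If the sequence is polarized, i.e., each $\omega_i$ is the curvature form of a hermitian holomorphic line bundle, then $X_\infty$ is homeomorphic to a normal projective variety. This fundamental theorem is due to Donaldson-Sun \cite{DS} under a two-sided Ricci bound and to Liu-Sz\'ekelyhidi \cite{LS} in general. It allows one to study degenerations of K\"ahler metrics by algebraic geometry.

Much of the theory has recently been extended to sequences without a polarization. In particular, Dai-Liu \cite{DL} prove that (\ref{bounds}) alone makes $X_\infty$ a normal complex space of klt type. One cannot expect $X_\infty$ to have the topology of a projective variety in this generality, because Voisin \cite{V1,V2} has constructed compact K\"ahler manifolds which are not homotopy equivalent to any projective manifold.

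Between these two situations lies the case where every $X_i$ is projective, but no uniform polarization is given. Karmakar \cite[Section 7]{Ka} asks whether $X_\infty$ can then fail to be homeomorphic to any projective variety, and whether this can happen for conical metrics with a fixed cone angle. Voisin's manifolds do not answer the question. Indeed, if $X_\infty$ is a smooth Riemannian manifold, then it is diffeomorphic to $X_i$ for large $i$ by Cheeger-Colding \cite{CC}. The obstruction must be absent from every $X_i$ and be created by the singularities of the limit. Our main result shows that this does occur, even with a two-sided Ricci bound.

\begin{theorem}\label{main1}
For every $n\geq 7$, there exist $D,v>0$ and a sequence of mutually diffeomorphic $n$-dimensional projective manifolds $X_i$ with K\"ahler metrics $\omega_i$ satisfying
\begin{enumerate}
\medskip
\item $[\omega_i]\in H^2(X_i,\Q)$,
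\medskip
\item $-\omega_i\leq Ric(\omega_i)\leq\omega_i$, $diam(X_i,\omega_i)\leq D$ and $Vol(X_i,\omega_i)\geq v$,
\medskip
\item $(X_i,\omega_i)$ converges in the Gromov-Hausdorff topology to a space $X_\infty$ such that the graded algebra $H^*(X_\infty,\Q)$ is not isomorphic to $H^*(M,\Q)$ for any complete complex algebraic variety $M$.
\end{enumerate}
\medskip
In particular, $X_\infty$ is not homeomorphic, or even homotopy equivalent, to any projective variety.
\end{theorem}

Here $M$ can be reducible, with arbitrary singularities and of any dimension. The singularities of our limit are very mild. It is homeomorphic to a hypersurface in a compact K\"ahler manifold, which near each singular point is the product of a threefold ordinary double point and a polydisc. Combining Theorem \ref{main1} with the theorem of \cite{LS} recalled above, we obtain the following.

\begin{corollary}
For every $n\geq 7$, there is a limit of $n$-dimensional projective manifolds with rational K\"ahler classes satisfying (\ref{bounds}), which is not homotopy equivalent to any limit of polarized manifolds satisfying (\ref{bounds}), whatever their dimension and their constants $D$ and $v$.
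\end{corollary}

Our construction starts from a two-dimensional complex torus $T$ with two integral bilinear forms compatible with the complex structure, a symmetric form $B$ and an alternating form $E$. Together they force $T$ to be non-algebraic, but $B$ alone survives on algebraic tori arbitrarily close to $T$. We use both forms to define a direct sum of three line bundles on a blow-up of $T\times T$, and we let $X$ be its flag bundle. The two summands involving $E$ deform together as a bundle of rank two, and so $X$ can be approximated by projective manifolds. We then shrink a three-sphere in every fibre of $X$ while keeping the Ricci curvature bounded. The resulting double points single out one of the summands, and both $B$ and $E$ become visible in the cohomology ring of the limit.

Several ingredients come from earlier work. The idea of recording linear algebra in a cohomology ring by blowing up subtori, and of recovering it from the ranks of cup products, is Voisin's \cite{V1}. So is the use of projective bundles built from Poincar\'e bundles \cite{V2} (see also \cite{V3} for obstructions to singular projective specializations). Algebraic approximations of projective bundles over tori are studied by Demailly-Eckl-Peternell \cite{DEP} and Schrack \cite{Sc}. The local model for our metrics is the Ricci-flat metric of Candelas-de la Ossa \cite{CO} and Stenzel \cite{St}.

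Taking a product with a conical sphere also answers the second part of the question.

\begin{theorem}\label{main2}
Let $n\geq 8$ and $\beta\in(0,1)$. There exist $n$-dimensional projective manifolds $X_i$ and K\"ahler metrics $\omega_i$ with cone angle $2\pi\beta$ along smooth divisors $D_i\neq\emptyset$, such that statements (2) and (3) of Theorem \ref{main1} hold, the Ricci bounds being taken on $X_i\setminus D_i$.
\end{theorem}

The metrics we construct are not Einstein, and the question remains open in low dimensions. We return to both points in the last section.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Algebraic approximation of a flag bundle}

In this section, we will construct the sevenfold $X$ and approximate it by projective manifolds. Let $\lambda=2^{1/4}e^{\pi\sqrt{-1}/4}$, a root of the irreducible polynomial $t^4+2$. The four roots are $\pm\lambda$ and $\pm\lambda'$, where $\lambda'=\sqrt{-1}\lambda=-\bar\lambda$. The two embeddings of $\Q(\lambda)$ in $\C$ given by $\lambda\mapsto\lambda$ and $\lambda\mapsto\lambda'$ are not conjugate, so they realize $\Gamma=\mathbb{Z}[\lambda]$ as a lattice in $V=\C^2$. We let $J$ be the complex structure of $V$ and
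$$T=V/\Gamma .$$
Let $\iota$ be the automorphism of $\Q(\lambda)$ with $\iota(\lambda)=-\lambda$. We define integral bilinear forms on $\Gamma$ by
$$B(x,y)=Tr_{\Q(\lambda)/\Q}\left(x\,\iota(y)\right),\qquad E(x,y)=B(\lambda x,y).$$
Since the trace is $\iota$-invariant, $B$ is symmetric and $E$ is alternating. In the coordinates $(z,w)$ on $V$, multiplication by $\lambda$ is $diag(\lambda,\lambda')$ and
$$B\left((z,w),(z',w')\right)=2Re\left(z\overline{w'}+w\overline{z'}\right).$$
Hence $B$ and $E$ are nondegenerate and $J$-invariant. The form $E$ vanishes on the complex line $\{w=0\}$, so its associated hermitian form has signature $(1,1)$.

\begin{lemma}\label{torus} The following hold.
\begin{enumerate}
\item If a linear complex structure $J'$ on $V$ preserves $B$ and $E$, then $J'=\pm J$.
\item Every rational $J$-invariant alternating form $Q$ on $V$ vanishes on the complex line $\{w=0\}$. In particular, neither of the tori $(V/\Gamma,\pm J)$ admits a polarization.
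\end{enumerate}
\end{lemma}

\begin{proof}
For each root $\mu$ of $t^4+2$, let $\ell_\mu\subset V\otimes_\R\C$ be the $\mu$-eigenline of multiplication by $\lambda$. Since $J'$ preserves $B$ and $E$, it commutes with $\lambda$, and so it acts on $\ell_\mu$ by $\epsilon_\mu\sqrt{-1}$ with $\epsilon_\mu=\pm1$. As $J'$ is real, $\epsilon_{\bar\mu}=-\epsilon_\mu$. As $B$ pairs $\ell_\mu$ nontrivially with $\ell_{-\mu}$, we also have $\epsilon_{-\mu}=-\epsilon_\mu$. Thus $\epsilon_\lambda$ determines $J'$, and this proves (1).

The $\sqrt{-1}$-eigenspace of $J$ is $\ell_\lambda\oplus\ell_{\lambda'}$, so $Q(\ell_\lambda,\ell_{\lambda'})=0$. We note that $\sqrt{-1}\notin\Q(\lambda)$. Otherwise $\Q(\lambda)$ would equal $\Q(\sqrt{-1},\sqrt2)$ and contain $2^{1/4}$, while the real subfield of this field is $\Q(\sqrt2)$. Hence there is a Galois automorphism fixing $\lambda$ and sending $\lambda'$ to $-\lambda'=\bar\lambda$. Since $Q$ is rational, we obtain $Q(\ell_\lambda,\ell_{\bar\lambda})=0$. Finally, $\ell_\lambda\oplus\ell_{\bar\lambda}$ is the complexification of $\{w=0\}$.
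\end{proof}

We now deform $J$ preserving only $B$. The real plane $W_0=\{w=z\}$ is $B$-positive and its orthogonal complement $W_0^\perp=\{w=-z\}$ is $B$-negative. For a real plane $W$ close to $W_0$, let $J_W$ be the complex structure close to $J$ which rotates each of $W$ and $W^\perp$ by a right angle. Then $J_W$ preserves $B$, depends smoothly on $W$, and $J_{W_0}=J$. Let $\kappa_W$ be the K\"ahler form of the flat metric $B|_W\oplus(-B|_{W^\perp})$ on $T_W=(V/\Gamma,J_W)$. It is the sum of two $(1,1)$-forms whose kernels are $W^\perp$ and $W$. If $W$ is rational, then so is $W^\perp$, and each of these two forms is a real multiple of a rational form. Therefore
\begin{equation}\label{rational}
[\kappa_W]\in \left(H^{1,1}(T_W)\cap H^2(T_W,\Q)\right)\otimes\R\quad\text{if $W$ is rational}.
\end{equation}

Let $A=T\times T$. The subtori $A_1=T\times\{0\}$, $A_2=\{0\}\times T$ and the diagonal $A_3$ meet pairwise only at the origin, and they do so transversally. We blow up the origin and then the three disjoint proper transforms of the $A_j$. This gives a compact K\"ahler fourfold
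$$S\rightarrow A .$$
Let $e_0\in H^2(S,\Q)$ be the pullback of the class of the first exceptional divisor, and let $e_1,e_2,e_3$ be the classes of the other three. We fix a K\"ahler form $\omega_S$ on $S$ with
$$[\omega_S]=[\kappa_{W_0}\oplus\kappa_{W_0}]-\sum_{j=0}^3\varepsilon_je_j$$
for suitable small $\varepsilon_j>0$. Here and below we omit pullbacks from the notation.

The integral alternating form
$$P\left((x,y),(x',y')\right)=B(x,y')-B(y,x')$$
on $V\oplus V$ is of type $(1,1)$ for every $J_W\oplus J_W$. Let $\cP$ be a line bundle on $A$ with $c_1(\cP)=P$, equipped with a unitary connection of constant curvature. This connection makes $\cP$ holomorphic on every $T_W\times T_W$. Let $L$ be a holomorphic line bundle on $T$ with $c_1(L)=E$. Bundles and classes on $T$ are always pulled back to $A$ by the first projection.

\begin{definition}
Let $\cV=L_1\oplus L_2\oplus L_3$ be the vector bundle on $S$ with
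$$L_1=\cP,\qquad L_2=L^{-1},\qquad L_3=L .$$
We define $X\rightarrow S$ to be the bundle of complete flags $\cV_1\subset\cV_2\subset\cV$, and we let $\xi=c_1(\cV_1)$ and $\eta=c_1(\cV/\cV_2)$.
\end{definition}

Since $E$ has signature $(1,1)$ and effective divisors on a torus are nef, we have $H^0(T,L^{\pm2})=0$. Moreover $\chi(L^2)=2E^2<0$, and so $H^1(T,L^2)\neq0$. We can therefore fix a nonsplit extension
\begin{equation}\label{ext}
0\rightarrow L\rightarrow\cE\rightarrow L^{-1}\rightarrow0 .
\end{equation}
The line bundle $L$ does not deform to $T_W$, but $\cE$ does. This is an instance of the unobstructedness of simple bundles on surfaces with trivial canonical bundle (cf. \cite{Mu}), and we include the proof.

\begin{lemma}\label{bundle}
For $W$ close to $W_0$, the smooth bundle underlying $\cE$ admits a holomorphic structure $\cE_W$ over $T_W$ which depends smoothly on $W$, with $\cE_{W_0}=\cE$.
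\end{lemma}

\begin{proof}
Let $\phi$ be an endomorphism of $\cE$. Since $H^0(L^{-2})=0$, it preserves $L$ and acts on it by a constant $c$. Then $\phi-c$ factors through a map $L^{-1}\rightarrow\cE$. This map takes values in $L$ because (\ref{ext}) does not split, and so it vanishes because $H^0(L^2)=0$. Hence the bundle $End_0\cE$ of traceless endomorphisms has no nonzero holomorphic sections, and $H^2(T,End_0\cE)=0$ by Serre duality.

Let $\nabla$ be the Chern connection of a hermitian metric on $\cE$ which is flat on $\det\cE=\mathcal{O}_T$. Let $\sigma_W$ be a nonzero constant $(2,0)$-form on $T_W$ depending smoothly on $W$. For an $End_0\cE$-valued $(0,2)$-form $u$ on $T$, we consider the equation
$$F_{\nabla+\dbar^*u}\wedge\sigma_W=0,$$
where $F$ denotes the curvature and $\dbar^*$ is taken on $T$. It holds at $(W,u)=(W_0,0)$. Its linearization in $u$ there is $u\mapsto(\dbar\,\dbar^*u)\wedge\sigma_{W_0}$, which is an isomorphism between the corresponding H\"older spaces since $H^2(End_0\cE)=0$. By the implicit function theorem and elliptic regularity, there are smooth solutions $u_W$ depending smoothly on $W$, with $u_{W_0}=0$. The curvature of $\nabla+\dbar^*u_W$ has no $(0,2)$-part on $T_W$, so this connection defines the holomorphic structure $\cE_W$.
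\end{proof}

We will use the stability theorem of Kodaira-Spencer in the following form.

\begin{lemma}\label{KS}
Let $I_t$ be a smooth family of complex structures on a compact manifold, and let $\omega$ be a K\"ahler form for $I_0$. Suppose that $t_k\rightarrow0$ and that $\gamma_k$ are real classes of type $(1,1)$ for $I_{t_k}$ with $\gamma_k\rightarrow[\omega]$. Then for large $k$ there are K\"ahler forms $\omega_k\in\gamma_k$ for $I_{t_k}$ which converge smoothly to $\omega$.
\end{lemma}

\begin{proof}
By \cite[Theorem 15]{KS}, $\omega$ extends for small $t$ to a smooth family of K\"ahler forms $\omega(t)$ for $I_t$. We add to $\omega(t_k)$ the harmonic representative of $\gamma_k-[\omega(t_k)]$, which is a real $(1,1)$-form tending smoothly to $0$.
\end{proof}

\begin{proposition}\label{approx}
Let $\omega$ be a K\"ahler form on $X$ whose class is a real linear combination of $[\omega_S]$, $\xi$ and $\eta$. Then there are projective complex structures $I_k$ on the smooth manifold $X$, and K\"ahler forms $\omega_k$ for $I_k$ with rational classes, such that the Riemannian metrics of $(I_k,\omega_k)$ converge smoothly to that of $\omega$.
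\end{proposition}

\begin{proof}
Let $X'_W$ be the flag bundle of $\cP\oplus\cE_W$ over the blow-up of $T_W\times T_W$ defined in the same way as $S$, and let $X'=X'_{W_0}$. We first prove the proposition for $X'$ in place of $X$. The $X'_W$ form a smooth family by Lemma \ref{bundle}, and $e_0,\dots,e_3,\xi,\eta$ are rational $(1,1)$-classes on each member. We choose rational planes $W_k\rightarrow W_0$. Since $\kappa_{W_k}\rightarrow\kappa_{W_0}$, it follows from (\ref{rational}) that there are rational $(1,1)$-classes $\gamma_k$ on $X'_{W_k}$ converging to $[\omega]$. Lemma \ref{KS} gives the forms $\omega_k$, and $X'_{W_k}$ is projective by the Kodaira embedding theorem.

Now we multiply a Dolbeault representative of the extension class (\ref{ext}) by $s\in\R$. The associated flag bundles form a smooth family $X_s\rightarrow S$ with $X_0=X$. For $s\neq0$ there is an isomorphism $X_s\cong X'$ over $S$ preserving $\xi$ and $\eta$. The class $[\omega]$ has type $(1,1)$ on every $X_s$. By Lemma \ref{KS}, $\omega$ is a smooth limit of K\"ahler forms in the same class on $X_{1/k}\cong X'$. We conclude by the first case and a diagonal argument.
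\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Ricci curvature estimates}

In this section, we will construct a degenerating family of K\"ahler metrics on $X$ with bounded Ricci curvature. We begin with a single fibre. For $\delta\in[0,1/2]$, let
$$F_\delta=\{x_1y_1+x_2y_2=\delta x_3y_3\}\subset\PP^2\times\PP^2 .$$
The group $(\C^*)^3$ acts on $F_\delta$ by $x_j\mapsto t_jx_j$, $y_j\mapsto t_j^{-1}y_j$. Let $v_j$ be the real vector field generating the action of $t_j=e^{s/2}$, $s\in\R$. For $\delta>0$, $F_\delta$ is isomorphic to the flag manifold of $\C^3$. The only singular point of $F_0$ is the ordinary double point $o=([0:0:1],[0:0:1])$.

In the chart $x_3=y_3=1$ with coordinates $z=(x_1,x_2,y_1,y_2)$, $F_\delta$ is the affine quadric
$$Q_\delta=\{x_1y_1+x_2y_2=\delta\}\subset\C^4 ,$$
on which $|z|^2\geq2\delta$. We set $|z|=\infty$ outside this chart. The Poincar\'e residue gives a nowhere vanishing holomorphic $3$-form $\Omega_\delta$ on $Q_\delta\setminus\{0\}$, which is invariant under $(\C^*)^3$. We define a smooth function $f$ on $[2,\infty)$ by
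$$f(2)=0,\qquad f'(2\cosh s)=\frac{(\sinh 2s-2s)^{1/3}}{2^{2/3}\sinh s},$$
and we let
$$\varphi_\delta=\delta^{2/3}f(|z|^2/\delta)\quad\text{for }\delta>0,\qquad\varphi_0=\tfrac32|z|^{4/3}.$$
By \cite{CO,St}, $\ddbar\varphi_\delta$ is a K\"ahler form on $Q_\delta\setminus\{0\}$ whose volume form is a constant multiple of $\sqrt{-1}\,\Omega_\delta\wedge\overline\Omega_\delta$. From now on, $c$ and $C$ denote positive constants independent of $\delta$.

\begin{lemma}\label{model}
The following estimates hold on $Q_\delta\setminus\{0\}$, where norms and distances are taken with respect to $\ddbar\varphi_\delta$.
\begin{enumerate}
\item $c|z|^{-2/3}\ddbar|z|^2\leq\ddbar\varphi_\delta\leq C|z|^{-2/3}\ddbar|z|^2$.
\smallskip
\item For $1\leq j,k\leq3$,
$$|v_j\varphi_\delta|+|v_kv_j\varphi_\delta|\leq C|z|^{4/3},\quad|d(v_j\varphi_\delta)|\leq C|z|^{2/3},\quad|\ddbar(v_j\varphi_\delta)|\leq C .$$
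\item If $0<2\delta\leq r^2$, then $Q_\delta\cap\{|z|\leq r\}$ has intrinsic diameter at most $Cr^{2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $f'$ shows that $f(\tau)$ and each of its derivatives are asymptotic to $\frac32\tau^{2/3}$ and its corresponding derivative as $\tau\rightarrow\infty$. Hence $\varphi_\delta$ and all its derivatives along $Q_\delta$ are continuous in $(z,\delta)$ for $z\neq0$, up to $\delta=0$. The quadrics $Q_\delta$ form a smooth family away from $z=0$, so (1) and (2) hold on the compact set $\{(z,\delta):z\in Q_\delta,\ |z|=1\}$. The dilation $z\mapsto rz$ maps $Q_\delta$ to $Q_{r^2\delta}$, preserves each $v_j$, and pulls $\varphi_{r^2\delta}$ back to $r^{4/3}\varphi_\delta$. This gives (1) and (2) in general.

After a unitary change of coordinates, $Q_\delta$ is $\{\sum_{j=1}^4 z_j^2=2\delta\}$. Every point of it lies on a curve
$$z(t)=\sqrt{2\delta}\left(u\cosh t+\sqrt{-1}\,u'\sinh t\right),\qquad t\geq0,$$
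where $u,u'\in\R^4$ are orthonormal. We have $|\dot z|^2=|z|^2=2\delta\cosh2t$. By (1), the part of this curve in $\{|z|\leq r\}$ has length at most $C\int|z(t)|^{2/3}dt\leq Cr^{2/3}$. The level set $\{|z|=r\}$ is a single $SO(4)$-orbit, so its diameter is at most $Cr\cdot r^{-1/3}$, again by (1). This proves (3).
\end{proof}

We now glue this model into $F_\delta$. Let $\theta$ be the product Fubini-Study form, with local potential
$$\rho=\log(1+|x_1|^2+|x_2|^2)+\log(1+|y_1|^2+|y_2|^2).$$
We fix $a>0$ such that $a(\varphi_\delta+2)\leq\log2$ on $\{|z|\leq2\}$ for all $\delta$, and we let $r_0=\sqrt{a/2}$. Let $\widetilde\max(s,t)$ be a regularized maximum which agrees with $\max(s,t)$ when $|s-t|\geq a/2$. Since $\log(1+|z|^2)\leq\rho\leq|z|^2$ and $\varphi_\delta\geq0$, the function
$$\psi_\delta=\widetilde\max\left(\rho,\,a(\varphi_\delta+1)\right)-\rho$$
vanishes for $1\leq|z|\leq2$ and equals $a(\varphi_\delta+1)-\rho$ for $|z|\leq r_0$. We extend it by zero from $\{|z|\leq2\}$ to $F_\delta$ and define
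$$\theta_\delta=\theta+\ddbar\psi_\delta .$$
The Levi form of a regularized maximum dominates a convex combination of the two Levi forms. Hence Lemma \ref{model} (1) gives $\theta_\delta\geq c\,\theta$ on $F_\delta\setminus\{o\}$. In homogeneous coordinates, $\theta_\delta$ has the potential $\Phi_\delta=\log|x|^2+\log|y|^2+\psi_\delta$, and
$$\mu_j=v_j\Phi_\delta,\qquad j=1,2,3,$$
are well defined $U(1)^3$-invariant functions on $F_\delta\setminus\{o\}$. Since $x_3y_3$ is invariant under $(\C^*)^3$, we have
\begin{equation}\label{inner}
\theta_\delta=a\ddbar\varphi_\delta,\qquad\mu_j=a\,v_j\varphi_\delta\qquad\text{on }\{|z|\leq r_0\}.
\end{equation}
Away from $o$, the forms $\theta_\delta$ and the functions $\mu_j$ depend continuously on $\delta\in[0,1/2]$ together with all their derivatives. In particular $|\mu_j|\leq C$ everywhere.

Next we let the fibre vary over $S$. Let
$$\pi:\Pi=\PP(\cV)\times_S\PP(\cV^*)\rightarrow S,$$
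where $\PP$ denotes the space of lines. The splitting of $\cV$ reduces the structure group of $\Pi$ to $(\C^*)^3$.

\begin{definition}
We define $Y_\delta\subset\Pi$ to be the subbundle with fibre $F_\delta$, and we let $Y=Y_0$. The singular set of $Y$ is the section $\Sigma$ determined by $o$.
\end{definition}

For $\delta>0$, the automorphism $diag(1,1,-\delta)$ of $\cV^*$ identifies $Y_\delta$ with $X$. Under this identification, $\xi$ and $\eta$ are the restrictions of $c_1(\mathcal{O}_{\PP(\cV)}(-1))$ and $c_1(\mathcal{O}_{\PP(\cV^*)}(1))$. We use the same letters for these classes on $\Pi$ and on $Y$.

We fix hermitian metrics on the $L_j$. Using unitary frames, we regard any $U(1)^3$-invariant function $u$ on $F_\delta$, such as $|z|$, $\psi_\delta$ or $\mu_j$, as a function on $Y_\delta$. For a large constant $N$, we let
$$\omega_\Pi=N\omega_S+\ddbar\left(\log|x|^2+\log|y|^2\right),\qquad\omega_\delta=\omega_\Pi|_{Y_\delta}+\ddbar\psi_\delta ,$$
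where $|x|$ and $|y|$ are now the hermitian norms on $\cV$ and $\cV^*$.

These forms are computed as in the Calabi ansatz. Suppose that local holomorphic frames of the $L_j$ have squared norms $e^{h_j}$. Then $\Theta_j=\ddbar h_j$ are globally defined forms on $S$. In the corresponding trivialization, an invariant function $u$ is given by $(b,p)\mapsto u(e^{h(b)/2}\cdot p)$. At a given point of $S$ we can choose the frames so that $h_j=0$ and $dh_j=0$. Along the fibre over this point, the product structure then agrees with the splitting into vertical and horizontal directions given by the Chern connections, and we have
\begin{equation}\label{coupling}
du=d_Fu,\qquad\ddbar u=(\ddbar)_Fu+\sum_{k=1}^3(v_ku)\,\Theta_k ,
\end{equation}
where the subscript $F$ means differentiation along the fibre. The same computation for $\Phi_\delta$ gives
\begin{equation}\label{split}
\omega_\delta=\theta_\delta+\Big(N\omega_S+\sum_{j=1}^3\mu_j\Theta_j\Big),
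\end{equation}
with no mixed terms. Since the $\mu_j$ are uniformly bounded, we can fix $N$ such that $\omega_\Pi$ is K\"ahler and
\begin{equation}\label{hor}
\omega_S\leq N\omega_S+\sum_j\mu_j\Theta_j\leq C\omega_S .
\end{equation}

\begin{proposition}\label{ricci}
For $\delta\in(0,1/2]$, $\omega_\delta$ is a K\"ahler form on $Y_\delta\cong X$ in the fixed class $N[\omega_S]+2\pi(\eta-\xi)$. It satisfies
$$\omega_\delta\geq c\,\omega_\Pi|_{Y_\delta},\qquad-C\omega_\delta\leq Ric(\omega_\delta)\leq C\omega_\delta .$$
\end{proposition}

\begin{proof}
The class is read off from the definition. The lower bound for $\omega_\delta$ follows from (\ref{split}), (\ref{hor}) and $\theta_\delta\geq c\,\theta$. On $\{|z|\geq r_0/2\}$, the metrics $\omega_\delta$ and all their derivatives depend continuously on $\delta\in[0,1/2]$, so their curvature is uniformly bounded there.

It remains to consider $\{|z|<r_0\}$. Since $\Omega_\delta$ is invariant under the structure group, it defines a nowhere vanishing holomorphic section of the relative canonical bundle $K_{Y_\delta/S}$ on this region. Let $G$ be the smooth function on $S\times\R^3$ defined by
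$$G(b,m)=\frac{\left(N\omega_S+\sum_jm_j\Theta_j\right)^4}{\omega_S^4}(b).$$
By (\ref{inner}) and (\ref{split}), $\omega_\delta^7$ is a constant multiple of $G(\pi,\mu)\,\sqrt{-1}\,\Omega_\delta\wedge\overline\Omega_\delta\wedge\omega_S^4$, where $\mu=(\mu_1,\mu_2,\mu_3)$. Therefore
$$Ric(\omega_\delta)=Ric(\omega_S)-\ddbar\log G(\pi,\mu).$$
By (\ref{hor}) we have $G(\pi,\mu)\geq1$, and the holomorphic map $\pi$ satisfies $\pi^*\omega_S\leq\omega_\delta$. By (\ref{inner}), (\ref{coupling}) and Lemma \ref{model} (2),
$$|\mu_j|+|d\mu_j|_{\omega_\delta}+|\ddbar\mu_j|_{\omega_\delta}\leq C .$$
Since $G$ does not depend on $\delta$, the Ricci bound follows from the chain rule.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Gromov-Hausdorff limit}

We now identify the topology of the limit. Let $d$ be the distance function of $(\Pi,\omega_\Pi)$ and $d_\delta$ that of $(Y_\delta,\omega_\delta)$. Proposition \ref{ricci} gives $d_\delta\geq c\,d$. The following lemma provides control in the other direction.

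\begin{lemma}\label{modulus}
For any $\epsilon>0$, there exists $\nu>0$ such that if $0<\delta<\nu$ and $p,q\in Y_\delta$ satisfy $d(p,q)<\nu$, then $d_\delta(p,q)<\epsilon$.
\end{lemma}

\begin{proof}
Let $r<r_0$ and $2\delta\leq r^2$. Suppose first that $p$ and $q$ both lie in $\{|z|\leq r\}$. Parallel transport for the Chern connections preserves $Y_\delta$ and $|z|$. We move $p$ to the fibre containing $q$ along the horizontal lift of a minimal geodesic in $S$. By (\ref{split}) and (\ref{hor}), this lift has length at most $Cd(p,q)$. Lemma \ref{model} (3) then gives
$$d_\delta(p,q)\leq C\left(d(p,q)+r^{2/3}\right).$$
We fix $r$ with $Cr^{2/3}<\epsilon/2$, which settles this case for small $\nu$. In the remaining case, both points lie in $\{|z|\geq r/2\}$ once $\nu$ is small. On a neighborhood of this compact set, the embedded submanifolds $Y_\delta$ and their metrics converge smoothly as $\delta\rightarrow0$. Hence $d_\delta(p,q)<\epsilon$ after decreasing $\nu$.
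\end{proof}

\begin{proposition}\label{limit}
There exists a sequence $\delta_i\rightarrow0$ such that $(Y_{\delta_i},\omega_{\delta_i})$ has uniformly bounded diameter and converges in the Gromov-Hausdorff topology to a metric space homeomorphic to $Y$.
\end{proposition}

\begin{proof}
Take $\epsilon=1$ in Lemma \ref{modulus} and cover $\Pi$ by finitely many open sets of $d$-diameter less than $\nu$. Since $Y_\delta$ is connected, its diameter is at most the number of these sets for $\delta<\nu$.

The sets $Y_\delta$ converge to $Y$ in the Hausdorff distance of $\Pi$. By Lemma \ref{modulus} and the Arzel\`a-Ascoli argument, there are a sequence $\delta_i\rightarrow0$ and a continuous function $d_\infty$ on $Y\times Y$ such that
$$d_{\delta_i}(p_i,q_i)\rightarrow d_\infty(p,q)$$
whenever $p_i,q_i\in Y_{\delta_i}$ converge in $\Pi$ to $p,q\in Y$. The function $d_\infty$ is a pseudometric, and $d_\infty\geq c\,d$. It is therefore a metric inducing the usual topology on $Y$. By compactness, any maps sending each point of $Y_{\delta_i}$ to a $d$-nearest point of $Y$ are Gromov-Hausdorff approximations to $(Y,d_\infty)$, with errors tending to $0$.
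\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The cohomology ring of the limit}

In this section, we will show that no complete algebraic variety has the cohomology ring of $Y$. Cohomology has rational coefficients unless otherwise indicated. It is convenient to subtract $c_1(\cV)/3=P/3$ from all Chern roots, so we let
$$\alpha=\xi-P/3,\qquad\alpha'=\eta-P/3,\qquad l_j=c_1(L_j)-P/3 .$$
Then $l_1+l_2+l_3=0$. Let $c_2$ and $c_3$ be the other two elementary symmetric functions of the $l_j$. We have
\begin{equation}\label{roots}
l_3=E-P/3,\qquad l_1-l_2=P+E,\qquad-4c_2=3l_3^2+(P+E)^2 .
\end{equation}
We also define
$$\zeta=\alpha^2+\alpha\alpha'+\alpha'^2+c_2\in H^4(\Pi).$$

\begin{lemma}\label{ring}
$H^*(Y)$ is a free $H^*(S)$-module with basis
$$1,\ \alpha,\ \alpha',\ \alpha^2,\ \alpha\alpha',\ \alpha'^2,\ \alpha^2\alpha' .$$
Furthermore, the following relations hold in $H^*(Y)$:
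\begin{equation}\label{rel1}
\alpha^3+c_2\alpha-c_3=0,\qquad\alpha'^3+c_2\alpha'-c_3=0,
\end{equation}
\begin{equation}\label{rel2}
(\alpha-l_3)\,\zeta=0 .
\end{equation}
\end{lemma}

\begin{proof}
The first projection $F_0\rightarrow\PP^2$ has fibre $\PP^2$ over $[0:0:1]$. Over the complement $\C^2\sqcup\C$ of this point, it is the projectivization of a vector bundle of rank two. Hence $F_0$ is paved by affine spaces, its odd Betti numbers vanish, and its even Betti numbers are $1,2,3,1$. By evaluating on the surfaces
$$\{x_1=x_2=0\},\qquad\{y_1=y_2=0\},\qquad\{x_1=y_2=0\}$$
and on lines in them, we see that $\alpha^2,\alpha\alpha',\alpha'^2$ are independent on $F_0$, and so are $\alpha,\alpha'$. Also $\int_{F_0}\alpha^2\alpha'=1$. The first statement now follows from the Leray-Hirsch theorem.

The relations (\ref{rel1}) are the usual relations $\prod_j(\alpha-l_j)=\prod_j(\alpha'-l_j)=0$ on the two projective bundles. To prove (\ref{rel2}), we cover $Y$ by the open sets $U_1=\{|z|<2\}$ and $U_2=\{|z|>1\}$. The set $U_1$ deformation retracts onto $\Sigma$, where the tautological line is $L_3$. Thus $\alpha-l_3$ vanishes on $U_1$. On the flag bundle $Y_\delta$ with $\delta>0$, the normalized Chern roots of $\cV$ are $\alpha$, $-\alpha-\alpha'$ and $\alpha'$, and so $\zeta|_{Y_\delta}=0$. The hypersurfaces $Y_\delta$ converge smoothly to $Y$ near the closure of $U_2$, so the inclusion $U_2\rightarrow\Pi$ is homotopic to a map into $Y_\delta$ for small $\delta>0$. Thus $\zeta$ vanishes on $U_2$. The product of a class vanishing on $U_1$ and a class vanishing on $U_2$ is zero.
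\end{proof}

The class $\zeta$ is zero on $X$ but not on $Y$, and it is the relation (\ref{rel2}) which distinguishes $L_3$ from the other summands.

Let $U=H^1(T,\C)$, so that $H^1(Y,\C)=H^1(A,\C)=U\oplus U$. We write $\Lambda^*=H^*(A,\C)$ for the subalgebra of $H^*(Y,\C)$ generated by $H^1(Y,\C)$.

\begin{lemma}\label{derivation}
Let $\mathcal{D}$ be a degree preserving derivation of $H^*(Y,\C)$. Then
\begin{enumerate}
\item $\mathcal{D}$ acts on $U\oplus U$ as $\mathcal{D}_0\oplus\mathcal{D}_0$ for some $\mathcal{D}_0\in End(U)$,
\item there exists $s\in\C$ such that $\mathcal{D}E=sE$ and $\mathcal{D}P=sP$.
\end{enumerate}
\end{lemma}

\begin{proof}
All coefficients in this proof are complex. The algebra automorphisms $\exp(t\mathcal{D})$ preserve $\Lambda^*$. By Lemma \ref{ring}, $H^2(S)$ is the annihilator of $\Lambda^8$ in $H^2(Y)$, so it is also preserved.

For (1) we follow Voisin \cite{V1}. By Poincar\'e duality on $A$, the annihilator of $\Lambda^6$ in $H^2(S)$ is the span of $e_0,\dots,e_3$, and so this span is preserved. The kernels $K_j$ of the restriction maps $H^1(A)\rightarrow H^1(A_j)$ are
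$$K_1=0\oplus U,\qquad K_2=U\oplus0,\qquad K_3=\{(u,-u):u\in U\}.$$
The blow-up formula gives $H^3(S)=H^3(A)\oplus\bigoplus_{j=1}^3H^1(A_j)$. For $u\in H^1(A)$ we have $e_0u=0$, while $e_ju$ is the element $u|_{A_j}$ of the $j$-th summand for $j\geq1$. Hence multiplication by $\sum_ja_je_j$ on $H^1(A)$ has as its kernel the intersection of those $K_j$ with $j\geq1$ and $a_j\neq0$. This kernel is nonzero precisely when $\sum_ja_je_j$ lies in one of the three planes $span(e_0,e_j)$. The group $\exp(t\mathcal{D})$ permutes these planes, and it preserves each of them because it is connected. It therefore preserves their annihilators $K_1,K_2,K_3$ in $H^1(A)$, which proves (1).

For (2), we write
$$\mathcal{D}\alpha=s\alpha+b\alpha'+u,\qquad\mathcal{D}\alpha'=s'\alpha'+b'\alpha+u',$$
where $s,s',b,b'\in\C$ and $u,u'\in H^2(S)$. On a fibre $F_0$, we have $\alpha^3=\alpha'^3=0$ and $\alpha\alpha'^2=-\alpha^2\alpha'\neq0$, and the classes of positive degree from $S$ vanish. Applying $\mathcal{D}$ to (\ref{rel1}) and restricting to a fibre, we obtain $b=b'=0$. Doing the same with (\ref{rel2}), we obtain
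$$0=(2s+s')\alpha^2\alpha'+(s+2s')\alpha\alpha'^2=(s-s')\alpha^2\alpha'$$
on $F_0$, and so $s=s'$.

Let $\mathcal{D}'$ be the derivation equal to $\mathcal{D}-ks/2$ on $H^k(Y)$. Then $\mathcal{D}'\alpha=u$ and $\mathcal{D}'\alpha'=u'$. The first relation in (\ref{rel1}) gives
$$3u\,\alpha^2+(\mathcal{D}'c_2)\,\alpha+(c_2u-\mathcal{D}'c_3)=0 .$$
By Lemma \ref{ring}, $u=0$ and $\mathcal{D}'c_2=0$. In the same way $u'=0$, and hence $\mathcal{D}'\zeta=0$. Now (\ref{rel2}) gives $(\mathcal{D}'l_3)\,\zeta=0$. Looking at the coefficient of $\alpha^2$, we find
$$\mathcal{D}'(E-P/3)=\mathcal{D}'l_3=0 .$$
It then follows from (\ref{roots}) that $(P+E)\cdot\mathcal{D}'(P+E)=0$ in $\Lambda^4$. The form $P+E$ on $V\oplus V$ has the block matrix
$\left(\begin{smallmatrix}E&B\\-B&0\end{smallmatrix}\right)$,
so it is symplectic. Multiplication by a symplectic form on an eight-dimensional space is injective on $2$-forms. Therefore $\mathcal{D}'(P+E)=0$, and we conclude that $\mathcal{D}'E=\mathcal{D}'P=0$.
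\end{proof}

We need the following facts from Deligne's mixed Hodge theory \cite{De} (see also \cite{PS}).

\begin{theorem}\label{deligne}
Let $M$ be a complete complex algebraic variety of dimension $m$, possibly reducible and singular. Each $H^k(M,\Q)$ carries a mixed Hodge structure with polarizable graded pieces, whose Hodge types $(p,q)$ satisfy $p,q\geq0$ and $p+q\leq k$. The cup product is a morphism of mixed Hodge structures, and the canonical splitting $H^*(M,\C)=\bigoplus I^{p,q}$ satisfies $I^{p,q}\cdot I^{p',q'}\subset I^{p+p',q+q'}$. The highest nonzero cohomology group is $H^{2m}(M,\Q)$, and it is pure of weight $2m$.
\end{theorem}

\begin{proposition}\label{obstruction}
Let $Z$ be a point or a product of projective spaces. Then the graded algebra $H^*(Y\times Z,\Q)$ is not isomorphic to $H^*(M,\Q)$ for any complete complex algebraic variety $M$.
\end{proposition}

\begin{proof}
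Suppose there is such an isomorphism, and use it to transfer the structures in Theorem \ref{deligne} to $H^*=H^*(Y\times Z)$. Let $n=\dim(Y\times Z)$. Comparing the highest degrees, we have $\dim M=n$. By Lemma \ref{ring}, the product of any basis of $H^1$ with $n-4$ suitable classes of degree two is a nonzero element of $H^{2n}$. If $H^1$ contained a nonzero element of weight $0$, we could include it in the basis, and this product would have weight at most $2n-1$. This is impossible. Hence $H^1$ is a pure polarizable Hodge structure, of types $(1,0)$ and $(0,1)$.

The operator acting on $I^{p,q}$ by $\sqrt{-1}(p-q)$ is a degree preserving derivation of $H^*\otimes\C$. Composing it with the pullback from $Y$ and the restriction to $Y\times\{pt\}$, we obtain a derivation $\mathcal{D}$ of $H^*(Y,\C)$. On $H^1(Y,\R)=H^1\otimes\R$, it is the complex structure which defines the Hodge structure. By Lemma \ref{derivation} (1), it has the form $\mathcal{D}_0\oplus\mathcal{D}_0$, where $\mathcal{D}_0$ is the transpose of a linear complex structure $J'$ on $V$. In particular, $H^1(T,\Q)\oplus0$ is a Hodge substructure of $H^1$. It is therefore polarizable, which means that the torus $(V/\Gamma,J')$ admits a polarization.

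The operator $\mathcal{D}$ on $\Lambda^2$ is real and its eigenvalues are $0$ and $\pm2\sqrt{-1}$. Since $E$ is real and nonzero, the constant $s$ in Lemma \ref{derivation} (2) must be $0$. The equations $\mathcal{D}E=0$ and $\mathcal{D}P=0$ say that
$$E(J'x,y)+E(x,J'y)=0,\qquad B(J'x,y)+B(x,J'y)=0$$
for all $x,y\in V$. Thus $J'$ preserves $E$ and $B$. By Lemma \ref{torus}, $J'=\pm J$ and $(V/\Gamma,J')$ admits no polarization, which is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the main results}

It remains to combine the results of the previous sections.

\begin{proof}[Proof of Theorem \ref{main1}]
We first let $n=7$. Let $\delta_i$ be the sequence in Proposition \ref{limit}. The metrics $\omega_{\delta_i}$ on $X$ have uniformly bounded diameter. By Proposition \ref{ricci}, they have uniformly bounded Ricci curvature and lie in the fixed class $N[\omega_S]+2\pi(\eta-\xi)$, so their volume is a positive constant.

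For each $i$ we apply Proposition \ref{approx} to $\omega_{\delta_i}$. We obtain a projective manifold $X_i$ diffeomorphic to $X$ and a K\"ahler metric $\omega_i$ with rational class, which is so close to $\omega_{\delta_i}$ in $C^2$ that the distance functions, the volumes and the suprema of $|Ric|$ for the two metrics differ by at most $1/i$. We discard finitely many terms and multiply all the $\omega_i$ by one large integer. Then (1) and (2) hold, and $(X_i,\omega_i)$ converges to a space homeomorphic to $Y$. Statement (3) follows from Proposition \ref{obstruction}.

For $n>7$, we take the product with $\PP^{n-7}$, equipped with a Fubini-Study metric in a large integral class. The limit is homeomorphic to $Y\times\PP^{n-7}$, and Proposition \ref{obstruction} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We take the product of the sequence just constructed in dimension $n-1$ with $\PP^1$, equipped with the metric of constant curvature $1$ and cone angle $2\pi\beta$ at $0$ and $\infty$. The product metrics are conical along the two fibres over these points, and they satisfy the required bounds. Their limit is homeomorphic to $Y\times\PP^{n-8}\times\PP^1$, so we conclude by Proposition \ref{obstruction}.
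\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Discussions and further questions}

\noindent{\it 7.1. K\"ahler-Einstein metrics.} Suppose that the metrics in (\ref{bounds}) are K\"ahler-Einstein with nonzero Einstein constants. Volume comparison and the integrality of $c_1(X_i)^n$ bound the absolute values of these constants from above and away from zero. After a bounded rescaling the sequence is polarized by $\pm K_{X_i}$, and its limit is projective by \cite{DS}. We do not expect a Ricci-flat example either. Indeed, by Bakker-Guenancia-Lehn \cite{BGL}, a compact K\"ahler space with log terminal singularities and numerically trivial canonical class has locally trivial deformations which are projective.

\bigskip

\noindent{\it 7.2. Low dimensions and the fundamental group.} We use four dimensions for the base and three for the fibre, and we have no reason to believe that the bound $n\geq7$ is optimal. For the classical Kodaira problem the threshold is dimension four, by \cite{V1} and Lin's theorem for threefolds \cite{Li}. It would be interesting to determine the smallest dimension in which Theorem \ref{main1} holds, and whether the manifolds $X_i$ can be chosen simply connected.

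\bigskip

\end{document}
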